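\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}\newcommand{\C}{{\mathbb C}}
\newcommand{\cL}{{\mathcal L}}\newcommand{\cG}{{\mathcal G}}
\newcommand{\cN}{{\mathcal N}}\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}\newcommand{\cH}{{\mathcal H}}
\newcommand{\Cper}{C_{\rm per}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\title[Generic nonexistence of traveling solitary waves]{Generic nonexistence of traveling solitary waves\\ in periodic graphs and periodic potentials}
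\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
This work addresses the question whether a solitary wave can travel through a periodic medium without radiating. For the cubic nonlinear Schr\"odinger (NLS) equation, a negative answer has been predicted from the infinite-dimensional center manifold of the spatial dynamics. We prove this prediction for generic periodic potentials, both on the necklace graph and on the real line. For a dense $G_\delta$ set of smooth potentials, and almost surely for Gaussian potentials, there is no exponentially localized traveling wave of any amplitude, any nonzero speed, and any frequency. The conclusion holds for all nonzero multiples of the potential at once, and it covers multi-pulse waves and waves that recover their shape only after several cells. The proof treats the potential as a control in the evolution along the edges. If the potential is nowhere analytic, a Lie algebra of Poisson brackets shows that infinitely many radiation conditions are independent, so that no exponentially small quantity has to be computed.
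\end{abstract}

\maketitle

\section{Introduction}
\label{sec-1}

A soliton of the nonlinear Schr\"odinger (NLS) equation on the line can be set in motion at any speed by the Galilean transformation. A periodic medium has no such symmetry, and it is a long-standing question whether localized waves can still travel through it.

If the medium is described by a periodic potential, standing gap solitons exist in every spectral gap \cite{Pankov}. Moving gap solitons were studied by Pelinovsky and Schneider \cite{PS08}. They constructed small pulses with oscillatory tails on long finite intervals and asserted that exponentially decaying traveling solutions do not exist in general.

If the medium is a periodic metric graph, standing waves exist as well \cite{PS17}, and small wave packets follow NLS solitons for long times \cite{GPS}. Le Coz, Pelinovsky, and Schneider \cite{LPS} defined traveling waves on such graphs. They constructed small modulating pulses on the necklace graph and came to the same negative conclusion about true solitary waves. Similar pulses are known for nonlinear wave equations \cite{DPS,GS}.

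In these works, the theorems concern the existence of pulses with tails. The nonexistence of solitary waves is inferred from a count of dimensions. Our goal is to turn this count into a theorem, with no restriction on the size or the shape of the wave.

\subsection{Formulation of the evolution model}

Fix $L_1\in(0,2\pi]$. The $n$th cell of the necklace graph $\Gamma$ consists of one edge identified with $[2\pi n,2\pi n+L_1]$, followed by a ring of two edges, each identified with $[2\pi n+L_1,2\pi(n+1)]$. For $L_1=2\pi$ there are no rings and $\Gamma=\R$. At the vertices we impose the Neumann--Kirchhoff conditions: the wave function is continuous and its outgoing derivatives add up to zero. We consider
\begin{equation}
\label{NLS}
i\partial_t\psi+\partial_x^2\psi-V(x)\psi+\gamma|\psi|^2\psi=0,\qquad \psi(t,x):\R\times\Gamma\to\C,
\end{equation}
where $\gamma\in\R\setminus\{0\}$ is fixed and may have either sign. The potential belongs to the space $\Cper$ of real continuous $2\pi$-periodic functions of the coordinate $x$. In particular, it is the same on both edges of a ring. The model of \cite{LPS} corresponds to $V=0$ and $\gamma=2$, and the Gross--Pitaevskii equation of \cite{PS08} to $\Gamma=\R$. Solutions are taken in the energy class $C(\R,H^1(\Gamma))\cap C^1(\R,H^{-1}(\Gamma))$.

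\begin{definition}
\label{def-wave}
A nonzero solution of \eqref{NLS} is a traveling wave with speed $c\neq0$ and frequency $\sigma\in\R$ if, for some $N\in\N$,
\begin{equation}
\label{travel}
\psi(t+2\pi Nc^{-1},x+2\pi N)=e^{2\pi iN\sigma/c}\,\psi(t,x),\qquad (t,x)\in\R\times\Gamma.
\end{equation}
It is a traveling solitary wave if, in addition, there are $C,\beta>0$ such that
\begin{equation}
\label{decay}
|\psi(t,x)|\leq Ce^{-\beta|x-ct|}.
\end{equation}
\end{definition}

For $N=1$, condition \eqref{travel} is the definition in \cite{LPS}. It contains all solutions $e^{i\sigma t}\phi(x-ct,x)$ with $\phi$ periodic or antiperiodic in its second argument, as in \cite{PS08}. For $N\geq2$, it describes moving breathers which recover their shape after $N$ cells.

\subsection{Main results}

Let $\omega_m(\ell)$, $m\in\N$, be the Floquet--Bloch bands of $-\partial_x^2+V$. A Bloch wave with wave number $\ell$ satisfies \eqref{travel} if
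\begin{equation}
\label{resonance}
\sigma-c\ell+\omega_m(\ell)=0.
\end{equation}
For $c\neq0$, this equation has a real root for every $m$. These roots span the infinite-dimensional center subspace found in \cite{LPS,PS08}, and a solitary wave must not radiate into any of them. This alone does not exclude solitary waves: for $\Gamma=\R$, $V=0$, and $\gamma>0$, all resonances are present and solitons travel at every speed. Two questions arise:
\begin{itemize}
\item Do the resonances impose infinitely many independent conditions on the medium, even for a large wave about which nothing is known explicitly?
\item Is there one medium for which all speeds, frequencies, and amplitudes are excluded at the same time?
\end{itemize}
We show that the answer to the first question is positive for every nowhere analytic potential, and the answer to the second one for generic potentials.

For a closed interval $J$ of positive length and $r\in\{0,1,\dots,\infty\}$, let $C^r_J$ be the space of $C^r$ functions in $\Cper$ that vanish outside $J+2\pi\Z$, with the $C^r$ topology. The choice $J=[0,2\pi]$ gives all periodic $C^r$ functions.

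\begin{theorem}
\label{thm-generic}
Let $V_*\in\Cper$ be real-analytic, for instance $V_*=0$. For all $J$ and $r$ as above, there is a dense $G_\delta$ subset of $C^r_J$ with the following property. For every $W$ in this subset and every $\varepsilon\in\R\setminus\{0\}$, the NLS equation \eqref{NLS} with
$$
V=V_*+\varepsilon W
$$
has no traveling solitary wave.
\end{theorem}

Thus a single smooth potential, arbitrarily weak and supported in an arbitrarily short part of each cell, removes all traveling solitary waves. The same conclusion holds in the sense of measure.

\begin{theorem}
\label{thm-random}
Let $V_*\in\Cper$ be real-analytic and let
$$
W(x)=\sum_{n=0}^\infty a_n(\zeta_n\cos nx+\zeta_n'\sin nx),
$$
where $\zeta_n,\zeta_n'$ are independent standard Gaussian variables, $a_n>0$, $\sum a_n<\infty$, and $\limsup a_n^{1/n}=1$. Almost surely, for every $\varepsilon\in\R\setminus\{0\}$, the NLS equation \eqref{NLS} with $V=V_*+\varepsilon W$ has no traveling solitary wave.
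\end{theorem}

Both theorems follow from Proposition \ref{prop-codim}, by which the nowhere analytic potentials that carry a traveling solitary wave form a set of infinite codimension. On the line, the localization \eqref{decay} is automatic for almost all frequencies.

\begin{theorem}
\label{thm-energy}
Let $\Gamma=\R$, let $V\in\Cper$ be of class $C^2$, and let $c\neq0$. For almost every $\sigma\in\R$, every traveling wave with speed $c$ and frequency $\sigma$ satisfies \eqref{decay}. In particular, if $V$ is one of the potentials given by Theorem \ref{thm-generic} or \ref{thm-random}, then for every $c\neq0$ and almost every $\sigma$ there is no traveling wave of finite energy.
\end{theorem}

These results have two limitations. They do not decide the question for one prescribed potential, such as $V=0$ on a necklace with rings or $V=\cos x$ on the line. Outside the setting of Theorem \ref{thm-energy}, they do not address waves that decay more slowly than every exponential.

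The closest earlier nonexistence results are perturbative. Breathers near those of the sine--Gordon equation were excluded in \cite{BMW,Denzler} by evaluating radiation conditions on the explicit solution. Small Klein--Gordon breathers with a single bump were excluded for generic analytic odd nonlinearities in \cite{GGSZ} by means of a Stokes constant. The corresponding constant for small moving solitons of the discrete NLS equation was studied by asymptotic and numerical methods in \cite{OB}. Nonpersistence of time-periodic solutions under a Fermi golden rule condition goes back to \cite{Sigal}. In our setting there is no explicit solution and no small parameter. Moreover, the nonlinearity is fixed, and we can only vary a function of $x$ in a problem with two independent variables.

The main new step is Proposition \ref{prop-observe}. It states that a nowhere analytic potential couples to every analytic solution of the linearized equation with slow growth, except for the two symmetry modes. Its proof uses the principle that an irregular control separates the drift from the control term and so generates Lie brackets. This principle is known from Norris' lemma \cite{Norris}, from truly rough paths \cite{FS}, and from observable noises \cite{KNS}. The generation of infinitely many directions by a nonlinearity is familiar from \cite{AS}. The final step is a Lipschitz version of the transversality argument of \cite{Smale}.

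\subsection{Organization of the paper}

Section \ref{sec-2} rewrites the traveling wave problem as an evolution in $x$. Section \ref{sec-3} gives smoothing estimates for the linear operator in exponentially weighted spaces. In Section \ref{sec-4}, we show that solitary waves are analytic in time and have infinitely many radiation modes. Section \ref{sec-5} proves the independence of the radiation conditions. Theorems \ref{thm-generic} and \ref{thm-random} are proved in Section \ref{sec-6}, and Theorem \ref{thm-energy} in Section \ref{sec-7}. Appendix \ref{app-A} collects the facts of Cauchy--Kovalevskaya type that we use.

\section{Spatial dynamics formulation}
\label{sec-2}

We first show that the symmetry reduction used in \cite{LPS} entails no loss of generality.

\begin{lemma}
\label{lem-symmetry}
A traveling solitary wave takes the same values on both edges of each ring.
\end{lemma}

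\begin{proof}
Let $\psi_\pm$ be the two components on a fixed ring. Their difference vanishes at both vertices, so \eqref{NLS} gives
$$
\Big|\frac{d}{dt}\|\psi_+-\psi_-\|_{L^2}^2\Big|\leq C\big(\|\psi_+\|_{L^\infty}^2+\|\psi_-\|_{L^\infty}^2\big)\|\psi_+-\psi_-\|^2_{L^2}.
$$
By \eqref{decay} and $c\ne0$, the coefficient is integrable over $t\in\R$ and the difference tends to zero as $t\to-\infty$. Gronwall's inequality gives $\psi_+=\psi_-$.
\end{proof}

We may therefore regard $\psi$ as a function on $\R^2$. Let $\rho(x)\in\{1,2\}$ be the number of edges with coordinate $x$. Set
$$
H:=-\rho^{-1}\partial_x\rho\,\partial_x+V,\qquad \cL_0:=ic\partial_\xi-\sigma-H,\qquad \Lambda:=2\pi N.
$$
The profile $u$, defined by $\psi(t,x)=u(ct,x)e^{i\sigma t}$, satisfies
\begin{equation}
\label{profile}
\cL_0u+\gamma|u|^2u=0,\qquad |u(\xi,x)|\leq Ce^{-\beta|\xi-x|},
\end{equation}
together with the periodicity condition
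\begin{equation}
\label{periodic}
u(\xi+\Lambda,x+\Lambda)=u(\xi,x).
\end{equation}
We always take $\beta\leq1$. We call $N$ \emph{minimal} if \eqref{travel} fails for all smaller values of $N$ and all frequencies.

In \cite{LPS,PS08}, the evolution variable is the co-moving coordinate. We use $x$ instead. The equation $\cL_0u=f$ is understood as the system
\begin{equation}
\label{system}
\partial_xu=\rho^{-1}w,\qquad \partial_xw=\rho\big(f-ic\partial_\xi u+(V+\sigma)u\big),
\end{equation}
where $u$ and $f$ are continuous in $x$ with values in $L^2_{\rm loc}(\R_\xi)$, and $w$ is continuous in $x$ with values in $H^{-1}_{\rm loc}(\R_\xi)$. Continuity of $u$ and $w$ expresses the vertex conditions. The profile of a traveling solitary wave solves \eqref{profile} in this sense. Bounds on $u$ and $f$ give bounds on $w$ through \eqref{system} and the identity
\begin{equation}
\label{recover}
w(x)\int_x^{x+1}\frac{dy}{\rho(y)}=u(x+1)-u(x)-\int_x^{x+1}\frac{1}{\rho(y)}\int_x^y\partial_xw(y')\,dy'\,dy.
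\end{equation}

For $r,\alpha\in\R$, let $H^r_\alpha$ be the space with the norm $\|(\cosh\xi)^\alpha f\|_{H^r(\R)}$. We define
$$
X^r_\alpha:=\{f\in C(\R_x,H^r_\alpha):\ f\text{ satisfies \eqref{periodic}}\},\qquad \|f\|_{r,\alpha}:=\sup_{x\in[0,\Lambda]}\|f(\cdot,x)\|_{H^r_\alpha}.
$$
For $r\in\{0,1\}$ we have $\|fg\|_{r,\alpha+\alpha'}\leq C\|f\|_{1,\alpha}\|g\|_{r,\alpha'}$. By interpolation, for every $\epsilon>0$,
\begin{equation}
\label{interp}
\|\partial_\xi^kf\|_{1,\alpha}\leq\epsilon\|\partial_\xi^kf\|_{3/2,\alpha}+C_\epsilon\|\partial_\xi^{k-1}f\|_{1,\alpha},
\end{equation}
where $C_\epsilon$ does not depend on $k\geq1$.

Let $\cO_{s,\alpha}$ be the Banach space of functions holomorphic in $|\im\xi|<s$, with the norm $\sup e^{\alpha|\re\xi|}|f(\xi)|$. In this space, $\bar f$ stands for $\overline{f(\bar\xi)}$. We write $f\in Y_\alpha$ if $f$ satisfies \eqref{periodic} and both $f$ and $\rho\partial_xf$ belong to $C(\R_x,\cO_{s,\alpha})$ for some $s>0$. The bounds
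\begin{equation}
\label{analytic}
\|\partial_\xi^kf\|_{1,\alpha}\leq CR^kk!,\qquad k\geq0,
\end{equation}
imply $f\in C(\R_x,\cO_{s,\alpha})$ for $s<R^{-1}$. If they hold for both $f$ and $\cL_0f$, then $f\in Y_\alpha$ by \eqref{system} and \eqref{recover}.

\section{Linear theory}
\label{sec-3}

In this section $N$ is fixed. All constants are uniform as long as $\|V\|_{L^\infty}+|\sigma|+|c|+|c|^{-1}$ stays bounded. We write $\langle\ell\rangle:=1+|\ell|$.

The Fourier transform $\hat u(\ell,x)=\int e^{i\ell\xi}u(\xi,x)\,d\xi$ turns $\cL_0u=f$ and \eqref{periodic} into the Bloch problem
\begin{equation}
\label{Bloch}
(\omega-H)\hat u=\hat f,\qquad \hat u(\ell,x+\Lambda)=e^{i\Lambda\ell}\hat u(\ell,x),\qquad\omega=c\ell-\sigma.
\end{equation}
Let $\Phi(\omega;x,y)$ be the transfer matrix of $H\varphi=\omega\varphi$ from $y$ to $x$ in the variables $(\varphi,\rho\varphi')$. Let $S(\omega;x,y)$ be its upper right entry, and set
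$$
\Delta(\omega):={\rm tr}\,\Phi(\omega;\Lambda,0),\qquad D(\ell):=2\cos(\Lambda\ell)-\Delta(c\ell-\sigma).
$$
The matrices $\Phi(\omega;x\pm\Lambda,x)$ have determinant one and are inverse to each other, so their sum is $\Delta(\omega)$ times the identity. Adding the variation of constants formulas for $\hat u(\ell,x\pm\Lambda)$ gives
\begin{equation}
\label{Green}
D(\ell)\hat u(\ell,x)=\int_x^{x+\Lambda}\big[S(\omega;x+\Lambda,y)-e^{-i\Lambda\ell}S(\omega;x,y)\big]\hat f(\ell,y)\rho(y)\,dy.
\end{equation}
If $D(\ell)\neq0$, problem \eqref{Bloch} has a unique solution. We denote it by $G(\ell)\hat f(\ell,\cdot)$.

\begin{lemma}
\label{lem-resolvent}
The number of zeros of $D$ in the disc $|\ell-n|\leq4$ is bounded uniformly in $n\in\Z$. For every $\delta>0$ there is $C$ such that
\begin{equation}
\label{resolvent}
\sup_{x\in[0,\Lambda]}|G(\ell)g(x)|\leq C\langle\ell\rangle^{-1/2}\int_0^\Lambda|g(y)|\,dy
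\end{equation}
whenever $|\im\ell|\leq1$ and the distance from $\ell$ to the zeros of $D$ is at least $\delta$.
\end{lemma}

\begin{proof}
Let $\mu=\sqrt{-\omega}$ with $\re\mu\geq0$. For $|\mu|\geq1$, the transfer matrix across a length $L\leq\Lambda$ of one edge, in the variables $(\varphi,\rho\varphi'/\mu)$, is
\begin{equation}
\label{transfer}
\begin{pmatrix}\cosh\mu L&\rho^{-1}\sinh\mu L\\ \rho\sinh\mu L&\cosh\mu L\end{pmatrix}+O\big(|\mu|^{-1}e^{L\re\mu}\big).
\end{equation}
Hence, for all $\omega\in\C$ and $|x-y|\leq\Lambda$,
\begin{equation}
\label{S-bound}
|S(\omega;x,y)|\leq C\langle\omega\rangle^{-1/2}e^{\Lambda\re\mu},\qquad|\Delta(\omega)|\leq Ce^{\Lambda\re\mu}.
\end{equation}
Let $\mu_n$ be the value of $\mu$ at $\omega=cn-\sigma$. As $n$ and $(V,c,\sigma)$ vary, the entire functions $D_n(z):=e^{-\Lambda\re\mu_n}D(n+z)$ form a normal family. We claim that no limit of this family vanishes identically. After passing to a subsequence, there are three cases.
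\begin{itemize}
\item If $cn-\sigma$ stays bounded, the limit is a positive multiple of $2\cos(\Lambda z)$ minus an entire function of order at most $1/2$.
\item If $cn-\sigma\to+\infty$, then $\Delta$ is uniformly bounded in the discs of radius $\sqrt{cn-\sigma}$ about $cn-\sigma$. By Liouville's theorem, the limit is $2\cos(\Lambda z)$ minus a constant.
\item If $cn-\sigma\to-\infty$, then the matrices \eqref{transfer} at $\mu=\mu_n$, divided by $e^{\mu_nL}$, tend to matrices with positive entries. Hence $D_n(0)$ tends to a negative number.
\end{itemize}
This proves the claim. By Hurwitz's theorem, the number of zeros of $D_n$ in $|z|\leq4$ is uniformly bounded, and $|D_n|$ is uniformly bounded below at the points of $|z|\leq2$ that have distance at least $\delta$ from the zeros. Now \eqref{resolvent} follows from \eqref{Green} and \eqref{S-bound}.
\end{proof}

The next lemma needs no assumption on the multiplicity or the separation of the zeros.

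\begin{lemma}
\label{lem-linear}
Let $0<\alpha<\alpha'\leq1$ and $r\geq0$.
\begin{itemize}
\item[(a)] If $u\in X^0_{\alpha'}$ and $\cL_0u\in X^r_{\alpha'}$, then $u\in X^{r+1/2}_\alpha$ and $\|u\|_{r+1/2,\alpha}\leq C\|\cL_0u\|_{r,\alpha'}$.
\item[(b)] There is a bounded linear operator $\cG:X^r_\alpha\to X^{r+1/2}_{-\alpha}$, independent of $r$, which commutes with $\partial_\xi$ and satisfies $\cL_0\cG f=f$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $0<\tau<\tau'$ and $r'\in\R$. The mean value inequality and Plancherel's theorem on horizontal lines give
\begin{equation}
\label{sampling}
\sum_{n\in\Z}\langle n\rangle^{2r'}(g_n^*)^2\leq C\|g\|^2_{H^{r'}_{\tau'}},\qquad g_n^*:=\sup\{|\hat g(\ell)|:\ |\re\ell-n|\leq2,\ |\im\ell|\leq\tau\}.
\end{equation}

(a) Put $f=\cL_0u$ and $\tau=(\alpha+\alpha')/2$. The function $\hat u(\cdot,x)$ is holomorphic in $|\im\ell|<\alpha'$. Let $|\re\ell-n|\leq1$ and $|\im\ell|\leq\alpha$. By the bound on the number of zeros, some circle about $\ell$ of radius at most $\tau-\alpha$ has distance at least $\delta$ from the zeros of $D$, where $\delta>0$ does not depend on $\ell$. The maximum principle and \eqref{resolvent} give
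$$
\sup_{x\in[0,\Lambda]}|\hat u(\ell,x)|\leq C\langle n\rangle^{-1/2}\int_0^\Lambda f_n^*(y)\,dy.
$$
Integrate the square of this bound against $\langle\ell\rangle^{2r+1}$ over the lines $\im\ell=\pm\alpha$. Minkowski's inequality and \eqref{sampling} yield the estimate. Continuity in $x$ follows by dominated convergence.

(b) For the same reason, there is $\delta>0$ and a contour $\Sigma$ from $-\infty$ to $+\infty$ in $|\im\ell|\leq\alpha/2$ that has distance at least $\delta$ from the zeros of $D$. To construct it, choose a vertical cross-section of the strip over each interval $[n,n+\frac12]$, join consecutive cross-sections by horizontal segments, and connect these segments along the cross-sections. Then $\Sigma$ is a union of pieces $\Sigma_n\subset\{|\re\ell-n|\leq2\}$ of bounded length. Define
\begin{equation}
\label{right-inverse}
\cG f:=\frac1{2\pi}\sum_{n\in\Z}\int_{\Sigma_n}e^{-i\ell\xi}\,G(\ell)\hat f(\ell,\cdot)\,d\ell.
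\end{equation}
Each term belongs to $X^{r+1/2}_{-\alpha}$. For $x\in[0,\Lambda]$, its integral against a test function $g(\xi)$ is bounded by $C\langle n\rangle^{-1/2}g^*_{-n}\int_0^\Lambda f_n^*(y)\,dy$, where now $\tau=\alpha/2$. The dual of $H^{r+1/2}_{-\alpha}$ is $H_\alpha^{-r-1/2}$. Hence \eqref{sampling} shows that the series converges in $X^{r+1/2}_{-\alpha}$ and that $\cG$ is bounded. The operator commutes with $\partial_\xi$, and $\cL_0\cG f=\frac1{2\pi}\int_\Sigma e^{-i\ell\xi}\hat f\,d\ell=f$ by Cauchy's theorem.
\end{proof}

\begin{lemma}
\label{lem-compact}
Let $r\geq0$ and let $\alpha'<\alpha$ be real numbers. A set of functions $u$ on which $\|u\|_{r+1/2,\alpha}+\|\cL_0u\|_{0,\alpha}$ is bounded is relatively compact in $X^r_{\alpha'}$. The parameters $(V,c,\sigma)$ of $\cL_0$ may depend on $u$ within a bounded set.
\end{lemma}

\begin{proof}
The values $u(\cdot,x)$, $x\in[0,\Lambda]$, lie in a compact subset of $H^r_{\alpha'}$. By \eqref{system} and \eqref{recover}, they are uniformly Lipschitz in $x$ in the norm of $H^{-1}_\alpha$. By interpolation, they are equicontinuous in $H^r_{\alpha'}$, and the Arzel\`a--Ascoli theorem applies.
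\end{proof}

Finally, each band function $\omega_m$ of $H$ is continuous and bounded, so \eqref{resonance} has a real root $\ell_m$. Since $\min\omega_m\to\infty$, we have $|\ell_m|\to\infty$. If $\varphi_m$ is the corresponding Bloch function, then
\begin{equation}
\label{Bloch-waves}
e^{-i\ell_m\xi}\varphi_m(x),\qquad m\in\N,
\end{equation}
solves $\cL_0v=0$ and satisfies \eqref{periodic}. These resonant Bloch waves span an infinite-dimensional space.

\section{Solitary waves and their radiation modes}
\label{sec-4}

Let $u$ be the profile of a traveling solitary wave, and fix $\alpha$ with $0<4\alpha<\beta$.

\begin{proposition}
\label{prop-analytic}
We have $u\in X^r_{4\alpha}$ for every $r\geq0$. Moreover, $u$ satisfies \eqref{analytic} with the weight $2\alpha$, and $u\in Y_{2\alpha}$.
\end{proposition}

\begin{proof}
For every $\alpha'<\beta$, the function $(\cosh\xi)^{\alpha'}u$ is continuous in $x$ with values in $L^2\cap L^\infty$. Suppose that $u\in X^r_{\alpha'}$ for all $\alpha'<\beta$. Since $H^r\cap L^\infty$ is an algebra, the same is true for $|u|^2u$. Lemma \ref{lem-linear}(a) then gives $u\in X^{r+1/2}_{\alpha'}$ for all $\alpha'<\beta$. The first assertion follows by induction.

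Set $m_k:=\|\partial_\xi^ku\|_{1,2\alpha}/k!$. Lemma \ref{lem-linear}(a), applied to $\partial_\xi^ku\in X^0_{4\alpha}$, gives
$$
\frac1{k!}\|\partial_\xi^ku\|_{3/2,2\alpha}\leq C\sum_{k_1+k_2+k_3=k}m_{k_1}m_{k_2}m_{k_3}.
$$
We insert this in \eqref{interp} and choose $\epsilon$ so small that the three terms $m_0^2m_k$ are absorbed. This yields
$$
m_k\leq Cm_{k-1}+C\sum_{\substack{k_1+k_2+k_3=k\\k_1,k_2,k_3<k}}m_{k_1}m_{k_2}m_{k_3},\qquad k\geq1.
$$
For $z>0$, the sums $s_n=\sum_{k=1}^nm_kz^k$, with $s_0=0$, therefore satisfy
$$
s_n\leq Cz(m_0+s_{n-1})+C(3m_0s_{n-1}^2+s_{n-1}^3).
$$
If $z$ is small, induction gives $s_n\leq\sqrt z$ for all $n$. Hence \eqref{analytic} holds for $u$, and then also for $\cL_0u=-\gamma|u|^2u$.
\end{proof}

A traveling wave carries its mass past every point. This has the following consequence for the current $j:=\im(\bar u\partial_xu)$.

\begin{lemma}
\label{lem-flux}
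We have
\begin{equation}
\label{continuity}
\partial_x(\rho j)=-\frac c2\,\rho\,\partial_\xi|u|^2.
\end{equation}
The integral $\int_\R\rho j\,d\xi$ does not depend on $x$ and is nonzero.
\end{lemma}

\begin{proof}
Identity \eqref{continuity} follows from \eqref{profile} and \eqref{system}, and it shows that the integral is constant. It also gives $\partial_x\int\xi\rho j\,d\xi=\frac c2\int\rho|u|^2d\xi$. Integrating over $[0,\Lambda]$ and using \eqref{periodic}, we obtain
$$
\Lambda\int_\R\rho j\,d\xi=\frac c2\int_0^\Lambda\!\!\int_\R\rho|u|^2\,d\xi\,dx\neq0. \qedhere
$$
\end{proof}

The linearization of \eqref{profile} at $u$ is the real-linear operator
$$
\cL:=\cL_0+B,\qquad Bv:=\gamma(2|u|^2v+u^2\bar v).
$$
We call the elements of the real vector space
$$
\cN:=\{v\in Y_{-\alpha}:\ \cL v=0\}
$$
\emph{radiation modes}. They may grow like $e^{\alpha|\xi|}$. The space $\cN$ contains the symmetry modes $iu$ and $\partial_\xi u$.

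\begin{proposition}
\label{prop-modes}
The space $\cN$ is infinite-dimensional.
\end{proposition}

\begin{proof}
By Proposition \ref{prop-analytic}, $B$ maps $X^r_{-2\alpha}$ boundedly into $X^r_\alpha$ for every $r\geq1$. By Lemmas \ref{lem-linear}(b) and \ref{lem-compact}, $\cG B$ is a compact operator on the real Banach space $X^1_{-2\alpha}$. The range of $I+\cG B$ has finite codimension. It therefore contains an infinite-dimensional space of finite linear combinations $v_0$ of the Bloch waves \eqref{Bloch-waves}. If $v+\cG Bv=v_0$, then $\cL v=0$. It remains to show that such a $v$ belongs to $Y_{-\alpha}$.

Iterating $v=v_0-\cG Bv$ gives $v\in X^r_{-\alpha}$ for all $r$. Set $m_k:=\|\partial_\xi^kv\|_{1,-\alpha}/k!$. The coefficients of $B$ satisfy \eqref{analytic} with the weight $4\alpha$, and $\cG$ commutes with $\partial_\xi$. Hence, for some $R\geq1$,
$$
\frac1{k!}\|\partial_\xi^kv\|_{3/2,-\alpha}\leq CR^k+C\sum_{l=0}^kR^lm_{k-l}.
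$$
By \eqref{interp}, the term with $l=0$ can be absorbed, so that $m_k\leq CR^k+C\sum_{l=1}^kR^lm_{k-l}$ with a new constant $C$. Induction gives $m_k\leq C'((1+2C)R)^k$. Thus $v$ and $\cL_0v=-Bv$ satisfy \eqref{analytic} with the weight $-\alpha$.
\end{proof}

Each radiation mode gives a solvability condition. Define
$$
(f,v):=\re\int_0^\Lambda\!\!\int_\R f\bar v\rho\,d\xi\,dx.
$$
If $\eta\in Y_{2\alpha}$ and $\cL\eta\in X^0_{2\alpha}$, then
\begin{equation}
\label{solvability}
(\cL\eta,v)=0,\qquad v\in\cN.
\end{equation}
Indeed, $i\partial_\xi$ and $B$ are symmetric with respect to this pairing. The boundary terms in $x$ cancel, because $\re\int\rho(\partial_x\eta\,\bar v-\eta\,\partial_x\bar v)\,d\xi$ is continuous and $\Lambda$-periodic in $x$.

\section{Independence of the radiation conditions}
\label{sec-5}

A perturbation $W\in\Cper$ of the potential enters the solvability conditions through
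\begin{equation}
\label{coupling}
(Wu,v)=\int_0^{2\pi}Wg_v\,\rho\,dx,\qquad g_v(x):=\sum_{n=0}^{N-1}\re\int_\R(u\bar v)(\xi,x+2\pi n)\,d\xi.
\end{equation}
The function $g_v$ is continuous and $2\pi$-periodic. From now on, $I$ is an open interval of length less than $2\pi$ on which $\rho$ is constant. We say that $V$ is \emph{nowhere analytic in $I$} if it is not real-analytic on any subinterval of $I$.

\begin{proposition}
\label{prop-observe}
Assume that $V$ is nowhere analytic in $I$ and that $N$ is minimal. If $v\in\cN$ and $g_v=0$ on $I$, then $v$ is a real linear combination of $iu$ and $\partial_\xi u$.
\end{proposition}

We fix such a mode $v$ for the rest of this section. The hypothesis says that $v$ does not change one integral of the wave to first order. In Sections \ref{sec-5a} and \ref{sec-5b}, we show that $v$ then does not change a large family of integrals. In Section \ref{sec-5c}, we show that this family determines $v$ up to the symmetries.

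\subsection{The potential as a control}
\label{sec-5a}

Let $\Xi$ be the disjoint union of $N$ copies of $\R$. For $x\in I$, we regard $u(\cdot,x)$ as the function on $\Xi$ that equals $u(\cdot,x+2\pi n)$ on the $n$th copy, $0\leq n<N$. We do the same for $v$, $p:=\partial_xu$, and $q:=\partial_xv$. We identify $\C$ with $\R^2$ and write $u\cdot p=\re(\bar up)$.

Let $\mathcal P$ be the space of functionals
$$
F(u,p)=\int_\Xi h(u,p,\partial_\xi u,\partial_\xi p,\dots)\,d\xi
$$
on pairs of Schwartz functions, where $h$ is a real polynomial in finitely many variables without constant and linear terms. Denote the variational derivatives by $F_u$ and $F_p$. The Poisson bracket
$$
\{F,G\}:=\int_\Xi(F_u\cdot G_p-F_p\cdot G_u)\,d\xi
$$
makes $\mathcal P$ a Lie algebra. It contains
$$
M=\frac12\int_\Xi|u|^2,\quad K=\frac12\int_\Xi|p|^2,\quad P=\frac c2\int_\Xi u\cdot i\partial_\xi u,\quad Q=\frac\gamma4\int_\Xi|u|^4,\quad \cH=K+P+Q.
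$$
On $I$, equation \eqref{profile} reads
\begin{equation}
\label{Hamilton}
\partial_xu=p,\qquad\partial_xp=-ic\partial_\xi u-\gamma|u|^2u+(V+\sigma)u.
\end{equation}
This is the Hamiltonian system generated by $\cH-(V(x)+\sigma)M$, and $(v,q)$ solves its linearization. A dot denotes the first variation at $(u,p)$ in the direction $(v,q)$. Thus
$$
\dot F(x):=\int_\Xi(F_u\cdot v+F_p\cdot q)\,d\xi,\qquad F\in\mathcal P.
$$
The integral converges, since $u\in Y_{2\alpha}$, $v\in Y_{-\alpha}$, and $F_u$, $F_p$ have no constant terms. By the chain rule,
\begin{equation}
\label{Fdot}
\frac{d}{dx}\dot F=\{F,\cH\}^{\textstyle\cdot}-(V+\sigma)\{F,M\}^{\textstyle\cdot}.
\end{equation}
Define the vector space
$$
\cA:=\{F\in\mathcal P:\ \dot F(x)=0\text{ for all }x\in I\}.
$$
Since $\dot M=g_v$, we have $M\in\cA$.

\begin{lemma}
\label{lem-separate}
If $F\in\cA$, then $\{F,M\}\in\cA$ and $\{F,\cH\}\in\cA$.
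\end{lemma}

\begin{proof}
By \eqref{Fdot}, it is enough to prove the first assertion. Let $U$ be the vector of the $8N$ real components of $(u,p,v,q)$, and let $E_s:=(\cO_{s,2\alpha})^{4N}\times(\cO_{s,-\alpha})^{4N}$. For some $s_1>0$ we have $U\in C^1(I,E_{s_1})$. Put $s_0=s_1/2$. By Cauchy's estimates, the expressions $\{F,\cH\}^{\textstyle\cdot}$ and $\{F,M\}^{\textstyle\cdot}$ extend to continuous polynomials $A_1(U)$ and $A_2(U)$ on the complex Banach space $E_{s_0}$.

Suppose that $A_2(U(x_0))\neq0$ for some $x_0\in I$. Then \eqref{Fdot} gives
\begin{equation}
\label{feedback}
V(x)+\sigma=\frac{A_1(U(x))}{A_2(U(x))}
\end{equation}
near $x_0$. The quotient $A_1/A_2$ is holomorphic, bounded, and Lipschitz on a ball of $E_{s_0}$ about $U(x_0)$. Substituting \eqref{feedback} into \eqref{Hamilton} and into the linearized system, we obtain an autonomous equation $\partial_xU=\mathcal F(U)$. Here $\mathcal F(U)$ is a constant matrix times $\partial_\xi U$, plus a polynomial in $U$ and $A_1(U)/A_2(U)$. This polynomial maps each $E_s$ into itself, because the equations for $(u,p)$ do not contain $(v,q)$ and those for $(v,q)$ are linear in $(v,q)$.

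Hence $\mathcal F$ satisfies the hypotheses of Proposition \ref{prop-CK}, and the equation has a solution that is holomorphic in $x$ and equals $U(x_0)$ at $x_0$. By Lemma \ref{lem-unique}, this solution agrees with $U$ for real $x$ near $x_0$. By \eqref{feedback}, $V$ is analytic near $x_0$, which is a contradiction.
\end{proof}

\subsection{The Lie algebra of the cubic NLS equation}
\label{sec-5b}

We use the gauge-invariant densities
$$
a:=|u|^2,\qquad b:=u\cdot p,\qquad\kappa:=j^2=a|p|^2-b^2.
$$

\begin{lemma}
\label{lem-algebra}
For every $x\in I$ and every $h\in C^1(\R^3)$ with compact support in $\{a>0\}$,
\begin{equation}
\label{all-h}
\int_\Xi\nabla h(a,b,\kappa)\cdot(\dot a,\dot b,\dot\kappa)\,d\xi=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathfrak g$ be the set of $G\in\mathcal P$ such that $\{F,G\}\in\cA$ for all $F\in\cA$. By the Jacobi identity, $\mathfrak g$ is a Lie algebra, and so is $\cA\cap\mathfrak g$. By Lemma \ref{lem-separate}, $M,\cH\in\mathfrak g$. Therefore
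$$
R:=\{M,\cH\}=\int_\Xi u\cdot p\,d\xi\in\cA\cap\mathfrak g.
$$
The bracket with $R$ multiplies a homogeneous functional by its degree in $u$ minus its degree in $p$:
$$
\{K,R\}=-2K,\qquad\{P,R\}=2P,\qquad\{Q,R\}=4Q.
$$
The three eigenvalues are distinct and $K+P+Q\in\mathfrak g$, so $K,P,Q\in\mathfrak g$. Since $R\in\cA$, the same relations give $K,P,Q\in\cA$.

Let $\mathfrak q$ be the space of polynomials $h(u,p)$ with $\int_\Xi h\,d\xi\in\cA\cap\mathfrak g$. It is closed under the Poisson bracket of $\R^2\times\R^2$. It contains $a$ and $|p|^2$, and also $a^2$, because $\gamma\neq0$. We have
$$
\{a,b\}=2a,\qquad\{a,|p|^2\}=4b,\qquad\{b,|p|^2\}=2|p|^2,
$$
and $\kappa$ commutes with $a$, $b$, and $|p|^2$. The identities
$$
\{a^n,|p|^2\}=4na^{n-1}b,\qquad\{a^n,ab\}=2na^{n+1}
$$
show first that $ab\in\mathfrak q$, and then that $a^n,a^nb\in\mathfrak q$ for all $n\geq1$. Next,
$$
\{ab,|p|^2\}=6b^2+2\kappa,\qquad\{6b^2+2\kappa,ab\}=-24ab^2,\qquad\{a^2b,|p|^2\}=10ab^2+2a\kappa.
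$$
Hence $ab^2,a\kappa\in\mathfrak q$. Finally,
$$
\{a^nb^l,ab^2\}=2(2n-l)a^{n+1}b^{l+1},\qquad\{a^nb^l\kappa^m,a\kappa\}=-2la^{n+1}b^{l-1}\kappa^{m+1}.
$$
Induction on $l$, and then on $m$, gives $a^nb^l\kappa^m\in\mathfrak q$ whenever $n>l+2m$.

Thus \eqref{all-h} holds for $h=a\tilde h(a,ab,a^2\kappa)$, where $\tilde h$ is any polynomial. For fixed $x$, the functions $a,b,\kappa$ are bounded on $\Xi$, and $\dot a,\dot b,\dot\kappa$ are integrable. Polynomials are dense in $C^1$ on closed balls, so \eqref{all-h} extends to all $\tilde h\in C^1(\R^3)$. This covers every $h$ in the statement, because $(a,b,\kappa)\mapsto(a,ab,a^2\kappa)$ is a diffeomorphism of $\{a>0\}$.
\end{proof}

\subsection{Reconstruction of the radiation mode}
\label{sec-5c}

To use \eqref{all-h}, we need an arc of the curve $\Xi\ni\xi\mapsto(a,b,\kappa)$ that is traversed only once. By Lemma \ref{lem-flux}, for each $x\in I$ the analytic functions $j(\cdot,x)$ and $a(\cdot,x)$ do not vanish identically on any component of $\Xi$.

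Fix $x_0\in I$ and a regular value $\tau_0>0$ in the range of $a(\cdot,x_0)$. Since $a$ decays as $|\xi|\to\infty$, there is an open rectangle $\Omega$ about $(\tau_0,x_0)$ in which the solutions of $a(\xi,x)=\tau$ are given by finitely many distinct $C^1$ functions $\xi_1(\tau,x),\dots,\xi_m(\tau,x)\in\Xi$, with $\partial_\xi a\neq0$ at each of them. Set
$$
y_k(\tau,x):=(b,\kappa)(\xi_k(\tau,x),x)\in\R^2.
$$

\begin{lemma}
\label{lem-injective}
There is a point of $\Omega$ at which $j(\xi_1,x)\neq0$ and $y_1\neq y_k$ for all $k\neq1$.
\end{lemma}

\begin{proof}
The zeros of $j(\cdot,x)$ are isolated, so $j(\xi_1,x)\neq0$ on a dense open subset of $\Omega$. If the lemma fails, this subset is covered by the finitely many closed sets $\{y_1=y_k\}$, and one of them has an interior point. Then, on a smaller rectangle, $y_1=y_k$ and $j(\xi_k,x)=\nu j(\xi_1,x)$ with a constant sign $\nu=\pm1$.

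The function $\chi(\xi,x):=\xi_k(a(\xi,x),x)$ is defined on a rectangle about a point $(\xi_1(\tau,x),x)$. It satisfies $\chi\neq\xi$ and
$$
a(\chi,x)=a(\xi,x),\qquad b(\chi,x)=b(\xi,x),\qquad j(\chi,x)=\nu j(\xi,x).
$$
We differentiate the first identity in $x$ and use $\partial_xa=2b$. This gives $\partial_x\chi=0$. Differentiating the third identity in $x$ and using \eqref{continuity}, we get $\partial_\xi a(\chi,x)=\nu\partial_\xi a(\xi,x)$. The $\xi$-derivative of the first identity now gives $\partial_\xi\chi=\nu$. Thus $\chi=\nu\xi+\xi_*$ with a constant $\xi_*$. It maps a piece of the $n$th component of $\Xi$ to the $n'$th one, for some $n$ and $n'$.

If $\nu=-1$, analyticity gives $j(\xi_*-\xi,x+2\pi n')=-j(\xi,x+2\pi n)$ for all $\xi\in\R$. Integration in $\xi$ contradicts Lemma \ref{lem-flux}.

If $\nu=1$, set $\tilde u(\xi,x):=u(\xi+\xi_*,x+2\pi(n'-n))$. Both $u$ and $\tilde u$ solve the equation in \eqref{profile}. On an open rectangle of $\R^2$, they have the same nonzero modulus and the same current. Write $\tilde u=e^{i\theta}u$ there. Equality of the currents gives $\partial_x\theta=0$, and the equation then gives $c\,\partial_\xi\theta=0$. So $\theta$ is constant. By Lemma \ref{lem-continuation}, applied to $\tilde u-e^{i\theta}u$, we have
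$$
u(\xi+\xi_*,x+2\pi(n'-n))=e^{i\theta}u(\xi,x),\qquad(\xi,x)\in\R^2.
$$
Iterating this relation and using the decay in \eqref{profile}, we find $\xi_*=2\pi(n'-n)$. The case $n'=n$ is excluded by $\chi\neq\xi$. Hence \eqref{travel} holds with $|n'-n|<N$ in place of $N$ and with a suitable frequency. This contradicts the minimality of $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-observe}]
Choose a small rectangle $\Omega_1=T_1\times I_1$ about the point given by Lemma \ref{lem-injective}, so that $j(\xi_1,x)\neq0$ in $\Omega_1$. Shrinking it if necessary, choose $\zeta\in C_c^\infty(\R^2)$ that equals one near $y_1(\Omega_1)$ and zero near $y_k(\Omega_1)$ for $k\neq1$. Fix $x\in I_1$. On the arc $\{\xi_1(\tau,x):\tau\in T_1\}$, put $\mu:=\dot a/\partial_\xi a$.

Let $\varphi\in C_c^\infty(T_1)$ and write $y=(b,\kappa)$. Taking $h=\varphi(a)\zeta(y)$ in \eqref{all-h} gives $\int\varphi'(\tau)\mu\,d\tau=0$. Hence $\mu$ depends only on $x$. Taking for $h$ the two components of $\varphi(a)\zeta(y)(y-y_1(a,x))$ gives $\dot y=\dot a\,\partial_\tau y_1=\mu\,\partial_\xi y$ on the arc. Therefore
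$$
\dot a=\mu(x)\partial_\xi a,\qquad\dot b=\mu(x)\partial_\xi b,\qquad\dot\kappa=\mu(x)\partial_\xi\kappa
$$
on an open rectangle in the $(\xi,x)$-plane. Since $\partial_xa=2b$ and $\partial_x\dot a=2\dot b$, the first two identities imply $\mu'=0$.

The variations of $a$ and $\kappa$ in the direction $\tilde v:=v-\mu\partial_\xi u\in\cN$ vanish on this rectangle. The first fact means that $\tilde v=i\theta u$ with a real function $\theta$. The second one reads $2ja\,\partial_x\theta=0$, so $\partial_x\theta=0$. Then $0=\cL\tilde v=-c(\partial_\xi\theta)u$, and $\theta$ is constant. By Lemma \ref{lem-continuation}, $v-\mu\partial_\xi u-i\theta u$ vanishes identically.
\end{proof}

\section{Nonexistence of traveling solitary waves}
\label{sec-6}

\subsection{The exceptional potentials have infinite codimension}

Let $\mathcal W$ be a linear subspace of $\Cper$ whose closure contains all smooth functions in $\Cper$ supported in $I+2\pi\Z$.

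\begin{definition}
A set $\mathcal T\subset\Cper$ has codimension $m$ along $\mathcal W$ if
\begin{equation}
\label{thin}
\mathcal T\subset\{V:\ \lambda(V)=\Psi(\Pi V,y)\text{ for some }y\in\R^d\}
\end{equation}
for some $d\in\N$ and the following data: a bounded linear map $\lambda:\Cper\to\R^{d+m}$; functions $W_1,\dots,W_{d+m}\in\mathcal W$ with $\lambda_k(W_l)=\delta_{kl}$; the projection $\Pi V=V-\sum_k\lambda_k(V)W_k$; and a Lipschitz map $\Psi:\Cper\times\R^d\to\R^{d+m}$.
\end{definition}

\begin{proposition}
\label{prop-codim}
For every $m\in\N$, the set of $V\in\Cper$ that are nowhere analytic in $I$ and admit a traveling solitary wave is a countable union of sets of codimension $m$ along $\mathcal W$.
\end{proposition}

\begin{proof}
Fix $N\in\N$ and $\alpha\in\{\frac15,\frac16,\dots\}$. Let $\mathcal Z$ be the set of all $z=(V,c,\sigma,u)$ such that $V$ is nowhere analytic in $I$, $u$ is the profile of a traveling solitary wave with these parameters, $N$ is minimal, and $\beta>4\alpha$. We give $\mathcal Z$ the topology of the separable space $\Cper\times\R^2\times X^1_{4\alpha}$. There are countably many pairs $(N,\alpha)$, and every open cover of $\mathcal Z$ has a countable subcover. It is therefore enough to show that each $z_0\in\mathcal Z$ has a neighborhood whose potentials form a set of codimension $m$.

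\emph{Step 1: a wave is determined by $V$ and finitely many parameters.} Let $z_1\neq z_2$ lie in a fixed small neighborhood of $z_0$. Set
$$
\eta=u_1-u_2,\qquad\delta=\|V_1-V_2\|_{L^\infty}+|c_1-c_2|+|\sigma_1-\sigma_2|.
$$
Denote by $\cL_0^{(k)}$ the operator $\cL_0$ with the parameters of $z_k$. Then
\begin{equation}
\label{difference}
\cL_0^{(1)}\eta=(V_1-V_2+\sigma_1-\sigma_2)u_2-i(c_1-c_2)\partial_\xi u_2-\gamma(|u_1|^2u_1-|u_2|^2u_2).
\end{equation}
The last term contains two decaying factors besides $\eta$. Since $\eta\in X^0_{4\alpha}$, Lemma \ref{lem-linear}(a) gives
\begin{equation}
\label{eta-bound}
\|\eta\|_{1/2,2\alpha}+\|\cL_0^{(1)}\eta\|_{0,4\alpha}\leq C(\|\eta\|_{0,0}+\delta).
\end{equation}
By Lemma \ref{lem-compact}, the quotients $\eta/(\|\eta\|_{0,0}+\delta)$ form a relatively compact subset of $X^0_0$. Take a finite $\frac14$-net of this set, and a real norming functional for each point of the net. These functionals define a bounded real-linear map $T:X^0_0\to\R^{d-2}$, for some $d$, such that
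$$
\|\eta\|_{0,0}\leq\tfrac12(\|\eta\|_{0,0}+\delta)+|T\eta|.
$$
With $y(z):=(c,\sigma,Tu)\in\R^d$, we conclude from \eqref{eta-bound} that
\begin{equation}
\label{finite}
\|\eta\|_{0,2\alpha}\leq C\big(\|V_1-V_2\|_{L^\infty}+|y(z_1)-y(z_2)|\big).
\end{equation}

\emph{Step 2: there are more constraints than parameters.} Let $\cL=\cL_0^{(0)}+B$ and $\cN$ refer to $z_0$. By Propositions \ref{prop-modes} and \ref{prop-observe}, there are $v_1,\dots,v_{d+m}\in\cN$ such that the functions $g_{v_k}$ are linearly independent on $I$. By \eqref{coupling}, the bounded functionals $\lambda_k(W):=(Wu_0,v_k)$ are linearly independent on $\mathcal W$. Choose $W_l\in\mathcal W$ with $\lambda_k(W_l)=\delta_{kl}$, and let $\Pi$ be the associated projection.

By \eqref{difference}, we have $\cL\eta=(V_1-V_2)u_0+f_1+f_2$, where
\begin{align*}
f_1&=(\sigma_1-\sigma_2)u_2-i(c_1-c_2)\partial_\xi u_2,\\
f_2&=(V_1-V_2)(u_2-u_0)+(\cL_0^{(0)}-\cL_0^{(1)})\eta+B\eta-\gamma(|u_1|^2u_1-|u_2|^2u_2).
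\end{align*}
Both $v_k$ and $\partial_\xi v_k$ belong to $X^0_{-2\alpha}$. Hence $|(f_1,v_k)|\leq C|y(z_1)-y(z_2)|$. In $(f_2,v_k)$, we integrate the term $i(c_0-c_1)\partial_\xi\eta$ by parts. The last two terms of $f_2$ together are bounded pointwise by $C(|u_1-u_0|+|u_2-u_0|)|\eta|$. Therefore
$$
|(f_2,v_k)|\leq\epsilon\big(\|V_1-V_2\|_{L^\infty}+\|\eta\|_{0,2\alpha}\big),
$$
where $\epsilon\to0$ as the neighborhood shrinks to $z_0$. Shrinking the neighborhood does not affect $d$ or \eqref{finite}. The solvability condition \eqref{solvability} and \eqref{finite} now give
$$
|\lambda(V_1-V_2)|\leq C\epsilon\|V_1-V_2\|_{L^\infty}+C|y(z_1)-y(z_2)|.
$$
Since $\|V\|_{L^\infty}\leq\|\Pi V\|_{L^\infty}+C|\lambda(V)|$, we obtain for small $\epsilon$ that
$$
|\lambda(V_1)-\lambda(V_2)|\leq C\big(\|\Pi V_1-\Pi V_2\|_{L^\infty}+|y(z_1)-y(z_2)|\big).
$$
Thus, near $z_0$, the vector $\lambda(V)$ is a Lipschitz function of $(\Pi V,y(z))$. Each component of this function extends to a Lipschitz function on $\Cper\times\R^d$. This proves \eqref{thin}.
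\end{proof}

\subsection{Proof of Theorems \ref{thm-generic} and \ref{thm-random}}

Apply Proposition \ref{prop-codim} with $m=2$. For each of the resulting sets \eqref{thin} and each $n\in\N$, let $\mathcal E$ be the set of $W\in\Cper$ such that
$$
\lambda(V_*+\varepsilon W)=\Psi(\Pi V_*+\varepsilon\Pi W,y)\quad\text{for some }n^{-1}\leq|\varepsilon|\leq n\text{ and }|y|\leq n.
$$
This set is closed, because $(\varepsilon,y)$ ranges over a compact set. Fix $W\in\Cper$. If $W+\sum_kt_kW_k\in\mathcal E$, then
$$
t=\varepsilon^{-1}\big[\Psi(\Pi V_*+\varepsilon\Pi W,y)-\lambda(V_*)\big]-\lambda(W).
$$
The right-hand side is a Lipschitz function of the $d+1$ variables $(\varepsilon,y)$ with values in $\R^{d+2}$. Hence
\begin{equation}
\label{null}
\Big\{t\in\R^{d+2}:\ W+\sum_kt_kW_k\in\mathcal E\Big\}\quad\text{has measure zero for every }W\in\Cper.
\end{equation}
Suppose that $W$ is nowhere analytic in $I$ and lies in none of the countably many sets $\mathcal E$. Since $V_*$ is analytic, $V_*+\varepsilon W$ is nowhere analytic in $I$ for every $\varepsilon\neq0$. By Proposition \ref{prop-codim}, it admits no traveling solitary wave. It remains to show that such $W$ are typical.

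\begin{proof}[Proof of Theorem \ref{thm-generic}]
Take $I\subset J$ and $\mathcal W=C^\infty_J$. By \eqref{null}, each closed set $\mathcal E\cap C^r_J$ has empty interior in $C^r_J$. For $n\in\N$ and an open interval $I'\subset I$ with rational endpoints, consider the set of $W\in C^r_J$ that are smooth on $I'$ and satisfy $|W^{(k)}|\leq n^{k+1}k!$ there for all $k\geq0$. This set is closed. It has empty interior, since adding a nonzero bump function supported in $I'$ destroys analyticity on $I'$. Every $W$ that is analytic on a subinterval of $I$ belongs to one of these sets. The theorem follows from Baire's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-random}]
Almost surely, the series converges uniformly. Take for $\mathcal W$ the real trigonometric polynomials. For a given $\mathcal E$, the functions $W_k$ have degree at most $n$ for some $n$. Condition on the Fourier coefficients of $W$ of higher order. The remaining coefficients have a density, so \eqref{null} and Fubini's theorem show that $W\notin\mathcal E$ almost surely.

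Next, $W(x)=\re f(e^{ix})$, where $f(z)=\sum a_n(\zeta_n-i\zeta_n')z^n$ almost surely has radius of convergence one. A power series with independent symmetric coefficients and finite positive radius of convergence almost surely has its circle of convergence as natural boundary \cite[Chapter 4]{Kahane}. If $W$ were analytic on an interval, $f$ would extend across the corresponding arc by Schwarz reflection. Hence $W$ is almost surely nowhere analytic.
\end{proof}

\section{Localization of finite-energy waves on the line}
\label{sec-7}

In this section we prove Theorem \ref{thm-energy}. Let $\rho=1$ and $V\in C^2$, and fix $c\neq0$. A countable union of null sets is null, so we may also fix $N$.

\begin{lemma}
\label{lem-nonresonance}
For almost every $\sigma$, there is $\alpha\in(0,\frac12)$ such that all zeros $\ell_k$ of $D$ in $|\im\ell|\leq2\alpha$ are real and simple, and the residues of $G$ at $\ell_k$ have norm $O(\langle\ell_k\rangle^{-1/2})$ from $L^1(0,\Lambda)$ to $L^\infty(0,\Lambda)$.
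\end{lemma}

\begin{proof}
The real curve $2\cos(\Lambda\ell)=\Delta(\omega)$ has only countably many points with $\Delta'(\omega)=0$. Near any other point it is a graph $\omega(\ell)$, and a multiple zero of $D$ makes $\sigma$ a critical value of $c\ell-\omega(\ell)$. By Sard's theorem, all real zeros are simple for almost every $\sigma$.

It remains to treat large $|\ell|$ in the strip $|\im\ell|\leq1$, with $\sigma$ in a bounded set. By \eqref{transfer}, there are no zeros as $\re\omega\to-\infty$. As $\re\omega\to+\infty$, the functions $(\omega-V)^{-1/4}\exp(\pm i\int_0^x\sqrt{\omega-V}\,dy)$ are exact Floquet solutions for a periodic potential $V+O(|\omega|^{-1})$. Put $\Theta(\omega)=\int_0^\Lambda\sqrt{\omega-V}\,dx$. In the variables $(\varphi,\varphi'/\sqrt\omega)$, the matrix $\Phi=\Phi(\omega;\Lambda,0)$ is then conjugate to
$$
{\rm diag}(e^{i\Theta},e^{-i\Theta})+O(|\omega|^{-3/2})
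$$
by a matrix that is bounded together with its inverse.

Let $\mathcal R$ consist of the two sequences of large real solutions of $\Lambda\ell\pm\Theta(c\ell-\sigma)\in2\pi\Z$. Since $\Theta'=O(|\omega|^{-1/2})$, each sequence is uniformly separated, and $|e^{i\Lambda\ell}-e^{\pm i\Theta}|\geq C^{-1}\dist(\ell,\mathcal R)$. Inverting $e^{i\Lambda\ell}-\Phi$ in the variation of constants formula gives
\begin{equation}
\label{near-pole}
\|G(\ell)\|_{L^1\to L^\infty}\leq\frac{C|\ell|^{-1/2}}{\dist(\ell,\mathcal R)}\qquad\text{if }\dist(\ell,\mathcal R)\geq C|\ell|^{-3/2}.
\end{equation}

Suppose that a point $\ell$ of one sequence lies within $|\ell|^{-5/4}$ of the other sequence. Then both $\Lambda\ell$ and $\Theta$ lie within $C|\ell|^{-5/4}$ of $\pi\Z$. Let $\pi m$ be the multiple of $\pi$ closest to $\Theta$, and define $\omega_m^*$ by $\Theta(\omega_m^*)=\pi m$. Since $|\ell|$ is comparable to $m^2$ and $\Theta'$ to $m^{-1}$, we get
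$$
\dist(\sigma+\omega_m^*,\pi c\Lambda^{-1}\Z)\leq Cm^{-3/2}.
$$
By the Borel--Cantelli lemma, for almost every $\sigma$ this holds for only finitely many $m$.

For such $\sigma$, apply Rouch\'e's theorem to $e^{i\Lambda\ell}D=\det(e^{i\Lambda\ell}-\Phi)$ in the disc of radius $|\ell|^{-11/8}$ about each large $\ell\in\mathcal R$. The disc contains exactly one zero, which is real because $D$ is real on $\R$. Integrating \eqref{near-pole} over the boundary of the disc gives the bound on the residue. Only finitely many zeros in the strip lie outside these discs, so $\alpha$ can be chosen as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-energy}]
Let $\sigma$ and $\alpha$ be as in Lemma \ref{lem-nonresonance}, and let $u$ be the profile of a traveling wave. The values of $\psi$ over one time period form a compact subset of $H^1(\R)$, and $\partial_t\psi$ is bounded in $H^{-1}(\R)$. Hence $u$ is bounded, uniformly H\"older continuous, and tends to zero as $|\xi-x|\to\infty$. By \eqref{periodic}, after a cut-off in $x$, it belongs to $L^2_\xi H^1_x\cap H^1_\xi H^{-1}_x\subset H^{1/2}_\xi L^2_x$.

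Let $I_n(x)=[x+n,x+n+1)$ and set
$$
[g]_n:=\sup_{x\in[0,\Lambda]}\|g(\cdot,x)\|_{L^6(I_n(x))},\qquad q_n:=\int_0^\Lambda\|u(\cdot,x)\|_{L^6(I_n(x))}^2\,dx.
$$
By the embedding $H^{1/2}\subset L^6$ on unit intervals, $\sum q_n<\infty$. Let $f_m$ be the restriction of $-\gamma|u|^2u$ to $\xi\in I_m(x)$, extended by zero. Then
$$
F_m:=\int_0^\Lambda\|f_m(\cdot,x)\|_{L^2}\,dx\leq|\gamma|\,q_m[u]_m.
$$

Define $\cG_\pm$ by \eqref{right-inverse} with the contours $\im\ell=\pm\alpha$. By \eqref{resolvent} and Plancherel's theorem,
$$
[\cG_\pm f_m]_n\leq Ce^{\pm\alpha(n-m)}F_m.
$$
By the residue theorem, $\cG_+f_m-\cG_-f_m=\sum_kb_k(x)e^{-i\ell_k\xi}$. Lemmas \ref{lem-resolvent} and \ref{lem-nonresonance} and inequality \eqref{sampling} give $\sum_k\langle\ell_k\rangle|b_k(x)|^2\leq CF_m^2$. The constant does not depend on $m$, because the $\ell_k$ are real. By duality and \eqref{sampling}, this series is bounded by $CF_m$ in $H^{1/2}$ on every unit interval. Therefore
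$$
[\cG_+f_m]_n\leq C\min\{1,e^{\alpha(n-m)}\}F_m.
$$

The function $g=u-\sum_m\cG_+f_m$ solves $\cL_0g=0$. The numbers $[g]_n$ are bounded and tend to zero as $n\to-\infty$. By \eqref{Green}, the distribution $\hat g(\cdot,x)$ is supported on the real zeros of $D$. Convolve $g(\cdot,x)$ with any Schwartz function whose Fourier transform has compact support. The result is a trigonometric polynomial that tends to zero at $-\infty$, so it vanishes. Hence $g=0$, and
$$
[u]_n\leq C\sum_m\min\{1,e^{\alpha(n-m)}\}\,q_m[u]_m.
$$

For $A>0$, the weights $w_n=\min\{e^{-\alpha n},A\}$ satisfy $w_n\min\{1,e^{\alpha(n-m)}\}\leq w_m$. Thus $\sup_nw_n[u]_n\leq C\sum_mq_mw_m[u]_m$. Choose $m_0$ with $C\sum_{m<m_0}q_m\leq\frac12$ and absorb these terms into the left-hand side. The remaining sum is bounded independently of $A$. Letting $A\to\infty$ gives $[u]_n\leq Ce^{\alpha n}$. The same argument with $\cG_-$ gives $[u]_n\leq Ce^{-\alpha n}$. Together with the H\"older continuity of $u$, these bounds imply \eqref{decay} for some $\beta>0$.
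\end{proof}

\appendix

\section{Analytic solutions of the spatial dynamical system}
\label{app-A}

Let $(E_s)_{s_0\leq s\leq s_1}$ be complex Banach spaces with $E_s\subset E_{s'}$ and $\|\cdot\|_{s'}\leq\|\cdot\|_s$ for $s'<s$. We use the holomorphic form of the abstract Cauchy--Kovalevskaya theorem of Nirenberg and Nishida \cite{Nirenberg,Nishida}.

\begin{proposition}
\label{prop-CK}
Let $U_0\in E_{s_1}$ and $R,C>0$. Suppose that, for all $s_0\leq s'<s\leq s_1$, the map $\mathcal F$ is holomorphic from the ball $\{\|U-U_0\|_s<R\}$ into $E_{s'}$ and satisfies there
$$
\|\mathcal F(U)-\mathcal F(\tilde U)\|_{s'}\leq\frac{C}{s-s'}\|U-\tilde U\|_s,\qquad\|\mathcal F(U_0)\|_{s'}\leq\frac{C}{s_1-s'}.
$$
Then, for each $s\in(s_0,s_1)$, the problem $\partial_xU=\mathcal F(U)$, $U(x_0)=U_0$, has a solution that is holomorphic in a complex disc about $x_0$ with values in $E_s$.
\end{proposition}

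Uniqueness for real $x$ follows from Ovsyannikov's classical iteration.

\begin{lemma}
\label{lem-unique}
Let $Z$ be bounded and continuous from an interval containing $x_0$ into $E_{s_1}$, and suppose that
\begin{equation}
\label{Ovs}
\|Z(x)\|_{s'}\leq\frac{C}{s-s'}\Big|\int_{x_0}^x\|Z(y)\|_s\,dy\Big|,\qquad s_0\leq s'<s\leq s_1.
\end{equation}
Then $Z(x)=0$ for $|x-x_0|<(s_1-s_0)/(eC)$.
\end{lemma}

\begin{proof}
Iterating \eqref{Ovs} $n$ times with steps $(s_1-s_0)/n$ gives
$$
\|Z(x)\|_{s_0}\leq\frac1{n!}\Big(\frac{Cn|x-x_0|}{s_1-s_0}\Big)^n\sup_y\|Z(y)\|_{s_1}.
$$
Since $n^n\leq e^nn!$, the right-hand side tends to zero in the stated range.
\end{proof}

\begin{lemma}
\label{lem-continuation}
Let $\alpha\in\R$, and let $v\in Y_\alpha$ solve $\cL_0v=q_1v+q_2\bar v$ with $q_1,q_2\in C(\R_x,\cO_{s,0})$ for some $s>0$. If $v$ vanishes on a nonempty open subset of $\R^2$, then $v=0$.
\end{lemma}

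\begin{proof}
By analyticity in $\xi$, the pair $Z=(v,\rho\partial_xv)$ vanishes for all $\xi$ at some $x=x_0$. Take $E_s=(\cO_{s,\alpha})^2$, with $s_1$ small and $s_0=s_1/2$. By \eqref{system} and Cauchy's estimate for $\partial_\xi$, inequality \eqref{Ovs} holds at every $x_0$ with $Z(x_0)=0$. Its constant is uniform on compact intervals of $x$, also across the vertices. Repeated use of Lemma \ref{lem-unique} gives $Z=0$ on every compact interval.
\end{proof}

\end{document}
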